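\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Smallest mean distortion of annuli by one identity]
{Deformations of annuli with smallest mean distortion:
a proof by one identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A'$ and $A$ be circular annuli and let $\rho$ be a radial metric
on $A'$. Kalaj, extending work of Astala, Iwaniec and Martin, showed
that under the $\rho$-Nitsche condition the mean distortion of
homeomorphisms $A'\to A$ is minimized by the inverse of a radial
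harmonic map, and that otherwise there is no minimizer. We prove this
by expanding one sum of three squares and integrating it. The
argument makes no distinction of cases, and it gives minimality,
uniqueness and the sharp bound outside the Nitsche range together.
The same identity gives the corollaries on the Dirichlet energy,
without a correction lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mappings of finite distortion}
A continuous planar mapping $f\in W^{1,1}_{loc}$ has \emph{finite
distortion} if at almost every point either
$J_f=|f_z|^2-|f_{\bar z}|^2>0$ or $Df=0$. We put
\[
\mathbb K(z,f)=\frac{|f_z|^2+|f_{\bar z}|^2}{J_f}
\]
in the first case and $\mathbb K(z,f)=1$ in the second.

Write $A(r_1,r_2)=\{r_1<|z|<r_2\}$ and
$\Mod A(r_1,r_2)=2\pi\log(r_2/r_1)$. We fix
\[
A'=A(\tau,\sigma),\qquad A=A(r,1),\qquad
0<\tau<\sigma<\infty,\quad 0<r<1.
\]
A mapping $f:A'\to A$ is \emph{normalized} if $|f|\to r$ as
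$|z|\to\tau$ and $|f|\to1$ as $|z|\to\sigma$. Let $\mathcal F$ be the
family of normalized homeomorphisms of finite distortion of $A'$ onto
$A$.

Besides absolute continuity on lines, we use two textbook facts about
Sobolev mappings; see \cite[\S3.3]{book} and \cite{haj}.
\begin{enumerate}
\item[(S1)] If $g\in W^{1,1}_{loc}(\Omega,\mathbb C)$ is continuous,
almost every point of $\mathbb C$ has at most one preimage, and
$\psi\ge0$ is Borel, then
$\int_\Omega\psi(g)|J_g|\le\int_{g(\Omega)}\psi$. Equality holds if
$g$ is a homeomorphism of class $W^{1,2}_{loc}$.
\item[(S2)] The Jacobian of a planar $W^{1,1}_{loc}$ homeomorphism is
a.e.\ nonnegative if the map preserves orientation, and a.e.\
nonpositive otherwise.
\end{enumerate}
A mapping $f\in\mathcal F$ is not constant, so $J_f>0$ on a set of
positive measure, and $f$ preserves orientation by (S2). Being
normalized, it takes each circle $|z|=s$ to a curve of winding number
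$1$ about the origin.

\subsection{Radial metrics}
Let $\rho=\rho(|z|)$ be positive and twice differentiable on $A'$. We
work in the coordinates $z=e^{x+it}$, where $(x,t)$ ranges over
\[
Q=(a,b)\times[0,2\pi),\qquad a=\log\tau,\quad b=\log\sigma .
\]
Put
\[
\lambda(x)=e^{2x}\rho^2(e^x),\qquad m=\inf_{(a,b)}\lambda .
\]
The \emph{mean distortion} of $f$ is
\[
\mathcal K_\rho[f]=\int_{A'}\mathbb K(z,f)\,\rho^2
=\int_Q\lambda\,\mathbb K\,dx\,dt .
\]
Throughout the paper we assume that
\begin{equation}\label{standing}
m>0\qquad\text{and}\qquad\int_a^b\lambda\,dx<\infty .
\end{equation}
Every \emph{regular} metric in the sense of \cite{kalaj} has
$m=\tau^2\rho^2(\tau)>0$; see the Appendix. The second condition says
that $A'$ has finite $\rho$-area. Without it
$\mathcal K_\rho\equiv\infty$, and there is nothing to minimize.

\subsection{Earlier work}
Astala, Iwaniec and Martin \cite{aim} minimized $\mathcal K_\rho$ for
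$\rho=1$ and $\rho=1/|z|$, and Kalaj \cite{kalaj} did so for all
regular metrics. General weights are also treated, in the form of a
Gr\"otzsch problem, by Martin and McKubre-Jordens \cite{mm} and by
Feng, Tang, Wu and Shen \cite{ftws}. The method of bounding the
integrand pointwise by \emph{free Lagrangians}, expressions whose
integrals do not depend on the mapping, is due to Iwaniec and Onninen
\cite{io}. Peng, Wang and Feng \cite[Theorem~4.1]{pwf} apply it to an
anisotropic version of the present problem, and theirs is the closest
proof to ours that we know.

The proofs in \cite{kalaj} and \cite{pwf} divide according to the sign
of a parameter $c$. For $c>0$ they estimate the angular derivative of
$f$, and for $c<0$ the radial derivative. Each case has its own chain
of inequalities and its own conditions for equality.

We use the same free Lagrangians, and the theorems below are not new.
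Our contribution is the choice of weights in identity \eqref{three},
which is valid for every $c$ at once. It replaces both chains of
inequalities, and the extremal map can be read off from it pointwise.
Remark~\ref{compare} gives the exact relation to the older estimates.

\section{Radial $\rho$-harmonic mappings and the $\rho$-Nitsche
condition}\label{radial}

For $c\ge-m$ put
\[
p(x)=\sqrt{\frac{\lambda(x)}{\lambda(x)+c}},\qquad
M(c)=\int_Qp\,dx\,dt .
\]
For $c>-m$ the function $p$ is bounded. By dominated and monotone
convergence, $M$ decreases continuously and strictly from
$M(-m)\in(0,\infty]$ to $0$. Hence the equation
\begin{equation}\label{cdef}
M(c)=\Mod A
\end{equation}
has a solution, necessarily unique, exactly when
\begin{equation}\label{nit}
\Mod A\le M(-m)
=2\pi\int_\tau^\sigma\frac{\rho(s)\,ds}{\sqrt{s^2\rho^2(s)-m}} .
\end{equation}
This is the \emph{$\rho$-Nitsche condition} of \cite{kalaj}. Its
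negation is the \emph{fatness condition}.

Call $c\ge-m$ \emph{admissible} if $M(c)<\infty$. In that case
$\lambda+c>0$ on $(a,b)$. Indeed, a zero $x_0$ would be a minimum of
$\lambda$, so that $\lambda+c=O((x-x_0)^2)$ and $p$ would not be
integrable. Thus
\[
f^c(e^{x+it})=e^{\varphi(x)+it},\qquad \varphi(x)=-\int_x^bp ,
\]
is a $C^2$ diffeomorphism of $A'$ onto the annulus of outer radius $1$
and modulus $M(c)$.

Its inverse $h^c(e^{u+iv})=e^{y(u)+iv}$, where $y=\varphi^{-1}$, is
the \emph{$\rho$-Nitsche map}. We have $\lambda(y)(y'^2-1)=c$, and
differentiation gives
\[
2\lambda(y)y''+\lambda'(y)(y'^2-1)=0 .
\]
This is the harmonic map equation
$h_{\zeta\bar\zeta}+((\log\rho^2)_z\circ h)\,h_\zeta h_{\bar\zeta}=0$
in logarithmic coordinates. So $h^c$ is $\rho$-harmonic.

A radial map $e^{\Phi(x)+it}$ with $\Phi'>0$ has
$2\mathbb K=\Phi'+1/\Phi'$. Since $\lambda/p=(\lambda+c)p$, it follows
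that
\begin{equation}\label{value}
2\mathcal K_\rho[f^c]+cM(c)=2\int_Q(\lambda+c)p .
\end{equation}
The right side is finite, because
$(\lambda+c)p=\sqrt{\lambda(\lambda+c)}\le\lambda+|c|$.

\section{Statement of the main results}

The following statements contain Theorems 3.1 and 3.3 and Corollaries
3.4 and 3.6 of the arXiv version of \cite{kalaj}.

\begin{theorem}\label{one}
Assume \eqref{nit} and define $c$ by \eqref{cdef}. Then
$\mathcal K_\rho[f]\ge\mathcal K_\rho[f^c]$ for all $f\in\mathcal F$.
Equality holds if and only if $f=e^{i\alpha}f^c$ with
$\alpha\in\mathbb R$. The inverse of the minimizer is $\rho$-harmonic.
\end{theorem}

\begin{theorem}\label{two}
Assume the fatness condition. Let $f^\#$ be the map $f^c$ with $c=-m$,
and let $A(r',1)$ be its image, so that $r<r'<1$. Then every
$f\in\mathcal F$ satisfies
\begin{equation}\label{fat}
\mathcal K_\rho[f]>\mathcal K_\rho[f^\#]+\frac m2\Mod A(r,r'),
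\end{equation}
and the right side is the infimum of $\mathcal K_\rho$ over
$\mathcal F$. In particular there is no minimizer.

Inequality \eqref{fat} also holds for every normalized continuous
mapping $f:A'\to A$ of finite distortion under which almost every
point has at most one preimage.
\end{theorem}

\begin{remark}
The extension to continuous mappings is stated in parentheses in
\cite{kalaj}, with no condition on multiplicity. Some such condition
is necessary; see \S\ref{multiple}.
\end{remark}

For a homeomorphism $h\in W^{1,2}(A,A')$ of $A$ onto $A'$ put
\[
E_\rho[h]=\int_A\rho^2(h)\,(|h_\zeta|^2+|h_{\bar\zeta}|^2).
\]

\begin{corollary}\label{three-a}
Under \eqref{nit}, the minimum of $E_\rho$ over these homeomorphisms
is attained by $h^c$, with $c$ as in \eqref{cdef}. The minimizer is
unique up to conformal and anticonformal automorphisms of $A$.
\end{corollary}

\begin{corollary}\label{three-b}
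Under the fatness condition, the infimum of $E_\rho$ over these
homeomorphisms equals the right side of \eqref{fat} and is not
attained.
\end{corollary}

\section{Proof of Theorems \ref{one} and \ref{two}}

For $X,Y\in\mathbb C$ and $Z\in\mathbb R$, expanding the squares gives
\begin{equation}\label{three}
\begin{split}
&(\lambda-m)|X-Y|^2+m|X-Z|^2+(m+c)|Y-Z|^2\\
&\qquad=\lambda|X|^2+(\lambda+c)|Y|^2+(2m+c)Z^2\\
&\qquad\quad-2(\lambda-m)\re(\overline XY)-2mZ\re X-2(m+c)Z\re Y .
\end{split}
\end{equation}
For admissible $c$ the three weights on the left are nonnegative. The
left side vanishes only if $X=Y=Z$. Indeed, $m>0$ forces $X=Z$, and
what then remains is $(\lambda+c)|Y-Z|^2$.

\subsection{Proof of the inequality}

\begin{lemma}[The main lemma]\label{main}
For every admissible $c$ and every $f\in\mathcal F$,
\begin{equation}\label{key}
2\mathcal K_\rho[f]+c\Mod A\ \ge\ 2\mathcal K_\rho[f^c]+cM(c),
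\end{equation}
with equality only if $f=e^{i\alpha}f^c$ for some real $\alpha$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal K_\rho[f]<\infty$. Take
\[
X=\frac{f_x}{f},\qquad Y=-ip\,\frac{f_t}{f},\qquad
Z=\frac{\im(\overline{f_x}f_t)}{|f|^2}=\frac{|z|^2J_f}{|f|^2}.
\]
By the definitions of $p$ and $\mathbb K$, almost everywhere
\[
\re(\overline XY)=pZ,\qquad
\lambda|X|^2+(\lambda+c)|Y|^2=2\lambda\mathbb KZ .
\]
So the right side of \eqref{three} equals $ZD$, where
\[
D=2\lambda\mathbb K+(2m+c)Z-2(\lambda-m)p-2m\re X-2(m+c)\re Y .
\]
Hence $D\ge0$ where $Z>0$. Almost everywhere else $Df=0$, and there
$D=2\lambda-2(\lambda-m)p>0$, because
$(\lambda-m)^2p^2\le\lambda(\lambda-m)<\lambda^2$.

Now we integrate $D$. By (S1) with $\psi(w)=|w|^{-2}$,
\begin{equation}\label{area}
\int_QZ\le\Mod A .
\end{equation}
Both $m|X|^2$ and $(m+c)|Y|^2$ are at most $2\lambda\mathbb KZ$, a
product of two integrable functions, so $mX$ and $(m+c)Y$ are
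integrable. We have $\re X=\partial_x\log|f|$ and
$\re Y=p\,\partial_t\arg f$. Integration along rays and along circles,
respectively, gives
\begin{equation}\label{lines}
\int_Q\re X=\Mod A,\qquad \int_Q(m+c)\re Y=(m+c)\int_Qp .
\end{equation}
Since $2m+c>0$, we obtain
\[
0\le\int_QD\le2\mathcal K_\rho[f]+c\Mod A-2\int_Q(\lambda+c)p .
\]
By \eqref{value}, this is \eqref{key}.

If equality holds, then $D=0$ a.e. Thus $X=Y=Z>0$ a.e., and
$\re(\overline XY)=pZ$ shows that the common value is $p$. So
$f_x/f=p$ and $f_t/f=i$. Therefore $f/f^c$ has zero weak gradient and
is constant. Letting $|z|\to\sigma$ shows that the constant is
unimodular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
By \eqref{cdef}, the rotations of $f^c$ belong to $\mathcal F$ and the
terms $c\Mod A$ and $cM(c)$ in \eqref{key} cancel. Harmonicity was
checked in Section~\ref{radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
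Take $c=-m$ in \eqref{key}. Since $\Mod A-M(-m)=\Mod A(r,r')$, this
gives \eqref{fat}. The inequality is strict because $|f^\#|$ tends to
$r'\ne r$ on the inner boundary.

The proof of Lemma~\ref{main} used injectivity only for \eqref{area}
and for the winding number in the second formula of \eqref{lines}.
When $c=-m$ that formula reads $0=0$, and \eqref{area} needs only the
hypothesis of (S1). This proves the assertion on continuous mappings.
It remains to show that the bound is sharp.

\subsection{The minimizing sequence}\label{sequence}
Let $c=-m$ and $\varepsilon>0$. Choose a continuous function
$\delta\ge0$, compactly supported in the nonempty open set
$\{\lambda<m+\varepsilon\}$, with $2\pi\int_a^b\delta=\Mod A(r,r')$.
Then
\[
f_\varepsilon(e^{x+it})=\exp\Big(it-\int_x^b(p+\delta)\Big)
\]
is a diffeomorphism in $\mathcal F$, and
\[
2\mathbb K(z,f_\varepsilon)=p+\delta+\frac1{p+\delta}
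\le2\mathbb K(z,f^\#)+\delta .
\]
Hence $\mathcal K_\rho[f_\varepsilon]\le\mathcal K_\rho[f^\#]
+\frac12(m+\varepsilon)\Mod A(r,r')$. Let $\varepsilon\to0$.
\end{proof}

\begin{remark}\label{compare}
Identity \eqref{three} remains true with any number $\gamma$ in place
of $m$, and its weights are nonnegative when
$\max(0,-c)\le\gamma\le m$. The choice $\gamma=0$ is available only
for $c\ge0$, and the choice $\gamma=-c$ only for $c\le0$. Each of them
drops one square. In essence they give the two estimates
\cite[(4.4), (4.6)]{pwf}, which are pointwise forms of the two cases
in \cite{kalaj}. The choice $\gamma=m$ is the only one that works for
all $c\ge-m$. With it, the constraint $m+c\ge0$ behind the Nitsche
condition is simply the nonnegativity of the third weight.
\end{remark}

\section{Proof of Corollaries \ref{three-a} and \ref{three-b}}

The inverse of a $W^{1,2}$ homeomorphism need not belong to
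$W^{1,1}_{loc}$. For this reason \cite{aim} and \cite{kalaj} first
modify $h$ by a correction lemma. We apply \eqref{three} to $h$
itself.

Let $E_\rho[h]<\infty$ and let $c$ be admissible. Precomposition with
$\bar\zeta$ or $r/\zeta$ does not change the energy, so we may assume
that $h$ preserves orientation and the order of the boundary circles.
Write locally $h(e^{u+iv})=e^{x+it}$, where $(u,v)$ ranges over
$R=(\log r,0)\times[0,2\pi)$, a rectangle of area $\Mod A$. Evaluate
$\lambda$ and $p$ at $x=\log|h|$, and take
\[
X=t_v-it_u,\qquad Y=p\,(x_u+ix_v),\qquad Z=1 .
\]
Then
\[
\int_R\big(\lambda|X|^2+(\lambda+c)|Y|^2\big)
=\int_R\lambda\,(|\nabla t|^2+|\nabla x|^2)=2E_\rho[h].
\]
In particular $mX$ and $(m+c)Y$ are integrable. Moreover
$\re(\overline XY)=p\,(x_ut_v-x_vt_u)$, so (S1) and (S2) give
\[
\int_R(\lambda-m)\re(\overline XY)=\int_Q(\lambda-m)p .
\]
Finally, $\re X=\partial_v\arg h$ and $\re Y=\partial_u\varphi(x)$.
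Integration along circles and rays gives
\[
\int_R\re X=\Mod A,\qquad\int_R(m+c)\re Y=(m+c)\int_Qp .
\]
Thus, by \eqref{value}, the integral of \eqref{three} over $R$ yields
\begin{equation}\label{energy}
2E_\rho[h]+c\Mod A\ \ge\ 2\mathcal K_\rho[f^c]+cM(c).
\end{equation}
Equality forces $X=Y=1$ a.e., that is, $\nabla t=(0,1)$ and
$\nabla(\varphi(x))=(1,0)$. Together with the normalization, this
means that $f^c\circ h$ is a rotation, and so $M(c)=\Mod A$.

For a diffeomorphism $g\in\mathcal F$, the classical change of
variables gives $E_\rho[g^{-1}]=\mathcal K_\rho[g]$. If this number is
finite, then $g^{-1}\in W^{1,2}$, since $\rho^2\ge m/\sigma^2$.
Corollary~\ref{three-a} now follows from \eqref{energy} with $c$ as in
\eqref{cdef} and $g=f^c$. Corollary~\ref{three-b} follows from
\eqref{energy} with $c=-m$ and $g=f_\varepsilon$. \qed

\section{Appendix}

\subsection{Regular metrics}
In \cite{kalaj} a radial metric is called regular if its Gauss
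curvature $\kappa$ is bounded and
$\inf s\rho(s)=\lim_{s\downarrow\tau}s\rho(s)$. For such a metric
$\lambda(x)\to m$ as $x\downarrow a$, so $\lambda$ is bounded near
$a$. Then $(\log\lambda)''=-2\kappa\lambda$ is bounded near $a$, and
hence so is $\log\lambda$. Therefore $m>0$. This is the only
consequence of regularity that we use.

\subsection{Mappings of higher multiplicity}\label{multiple}
Let $\rho=1$, $A'=A(\frac12,1)$ and $A=A(\frac14,1)$. The fatness
condition holds, since $M(-m)=2\pi\log(2+\sqrt3)<2\pi\log4$. For real
$\beta$, the map $z\mapsto z^2|z|^{i\beta}$ is a normalized smooth
mapping of $A'$ onto $A$ with constant distortion $1+\beta^2/8$. The
mean distortions of these two-to-one maps fill the interval
$[\,|A'|,\infty)$, which contains the infimum over $\mathcal F$. So
the condition on preimages in Theorem~\ref{two} cannot be omitted.

\end{document}
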